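\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\sm}{\setminus}

\title{Red and blue cycles of prescribed lengths in complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all but finitely many pairs $(a,b)$, we determine the complete multipartite graphs in which every red-blue edge-coloring has a red cycle $C_a$ or a blue cycle $C_b$. The parities of $a$ and $b$ are arbitrary, and only the longer cycle has to be long. Balogh, Kostochka, Lavrov and Liu settled the case when $a=b$ is even and large. We also show that their theorem is false for $C_6$ and $C_8$, and we obtain off-diagonal versions of their results on long cycles and paths. The proof does not use the Regularity Lemma.

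\medskip\noindent
{\small{\em Mathematics Subject Classification}: 05C55, 05C38, 05C35.}\\
{\small{\em Key words and phrases}: Ramsey number, multipartite graph, cycle, Hopping Lemma.}
\end{abstract}

\section{Introduction}

As usual, $P_k$ and $C_k$ are the path and the cycle on $k$ vertices, and $C_{\ge k}$ stands for any cycle on $k$ or more vertices. The notation $G\mapsto(H_1,H_2)$ means that each red-blue coloring of the edges of $G$ contains a red $H_1$ or a blue $H_2$. The smallest $N$ with $K_N\mapsto(H_1,H_2)$ is the Ramsey number $R(H_1,H_2)$. For cycles it was found by Rosta and by Faudree and Schelp.

\begin{theorem}[\cite{FS,Ro}]\label{tRFS}
Let $a\ge b\ge3$ and $(a,b)\notin\{(3,3),(4,4)\}$. Then $R(C_a,C_b)$ equals $2a-1$ if $b$ is odd, $a+b/2-1$ if $a$ and $b$ are even, and $\max\{a+b/2-1,2b-1\}$ if $a$ is odd and $b$ is even.
\end{theorem}

Several exact results are known for other complete multipartite hosts. Yan and Peng completed the balanced bipartite case; the earlier work on $m\le 4$ is surveyed in their paper.

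\begin{theorem}[\cite{YP}]\label{tYP}
Let $n\ge m\ge5$. The least $N$ with $K_{N,N}\mapsto(C_{2n},C_{2m})$ is $n+m-1$ if $n>m$, and $2n$ if $n=m$.
\end{theorem}

For odd cycles, Benevides confirmed for large $k$ a conjecture of Gy\'arf\'as, S\'ark\"ozy and Schelp~\cite{GSS}.

\begin{theorem}[\cite{Ben}]\label{tBen}
If $k$ is sufficiently large, then $K_{k,k,k,k,1}\mapsto(C_{2k+1},C_{2k+1})$.
\end{theorem}

Let $G=K_{n_1,\ldots,n_s}$ have vertex set $V$ and parts $V_1,\ldots,V_s$ of sizes $n_1\ge\ldots\ge n_s$. Put
\[
r_j=n_{j+1}+\ldots+n_s .
\]
Thus $r_j$ is the least number of vertices that remain when $j$ parts are deleted. In particular, $r_0=|V|$ and $r_1$ is the minimum degree. Balogh, Kostochka, Lavrov and Liu treated arbitrary part sizes for two equal even cycles.

\begin{theorem}[\cite{BKLL}]\label{tBKLL}
Let $n$ be sufficiently large. Then $G\mapsto(C_{2n},C_{2n})$ if and only if $r_0\ge3n-1$, $r_1\ge2n-1$, and either $r_2\ge3$ or $r_0\ge4n-1$.
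\end{theorem}

They deduced similar characterizations for monochromatic $C_{\ge2n}$, $P_{2n}$ and $P_{2n+1}$.

We extend Theorem~\ref{tBKLL} to all pairs $(C_a,C_b)$ with $a\ge b\ge3$ and $a$ larger than an absolute constant. The result contains Theorems~\ref{tBen} and~\ref{tBKLL}, and all but finitely many cases of Theorems~\ref{tRFS} and~\ref{tYP}. Section~\ref{sEx} gives the extremal colorings and the statements, and Section~\ref{sTools} collects the tools. The main theorem is proved in Sections~\ref{sSetup}--\ref{sEnd}. Its consequences for long cycles and paths are derived in Section~\ref{sCor}.

\section{Examples and results}\label{sEx}

Throughout, $a\ge b\ge3$, $n=\lceil a/2\rceil$ and $m=\lceil b/2\rceil$. A coloring of $G$ is {\em free} if it has no red $C_a$ and no blue $C_b$. For $x\ge3$ let
\[
c_0(x)=x-1,\qquad c_1(x)=\lceil x/2\rceil-1,\qquad\text{and, for odd $x$ only,}\quad c_2(x)=0.
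\]
A complete multipartite graph with $r_j\le c_j(x)$ for some $j$ has no $C_x$: it is too small, or has a small vertex cover, or is bipartite. For even $x$ the converse holds too. Indeed, if $r_0\ge x$ and $r_1\ge x/2$, then we can choose $x$ vertices with at most $x/2$ in each part, and they span a cycle by Dirac's theorem.

\subsection{Example with a small blue vertex cover}\label{ex1}

Let $b$ be even. Color blue the edges meeting a set $Z$ of at most $m-1$ vertices, and color the rest red. There is no blue $C_{\ge b}$. If $r_j\le c_j(a)+m-1$ for $j=0$ or $j=1$, then $Z$ can be chosen so that there is no red $C_{\ge a}$. Hence the following is necessary:
\begin{equation}\label{c1}
\text{\em if $b$ is even, then } r_0\ge a+m-1 \text{\em\ and } r_1\ge n+m-1.
\end{equation}

\subsection{Example with a bipartite color class}\label{ex2}

Suppose that one of the two lengths is odd, and let $x$ be the other length. Split $V$ into $Z$ and $Z'$. Give the edges between $Z$ and $Z'$ the color of the odd cycle, and all remaining edges the other color. If $r_{j+j'}\le c_j(x)+c_{j'}(x)$, then we put $j$ of the $j+j'$ largest parts into $Z$ and the other $j'$ into $Z'$. The remaining vertices can be distributed so that neither $G[Z]$ nor $G[Z']$ contains $C_x$. This yields two more necessary conditions:
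\begin{equation}\label{c2}
\text{\em if one of $a,b$ is odd and the other is $2k$, then } r_j\ge(4-j)k-1 \text{\em\ for } 0\le j\le2;
\end{equation}
\begin{equation}\label{c3}
\text{\em if $a$ and $b$ are odd, then } r_j\ge(4-j)(n-1)+1 \text{\em\ for } 0\le j\le4.
\end{equation}

\subsection{Example with a cut vertex in each color when $r_2\le2$}\label{ex3}

Let $a$ and $b$ be even, let \eqref{c1} hold, and let $r_2\le2$ and $r_0\le a+b-3$. Call the vertices outside $V_1\cup V_2$, if present, $z$ and $z'$. Choose $E_i\subseteq V_i$ of size $m-1$ for $i=1,2$. Color blue the edges from $E_1$ to $(V_2\sm E_2)\cup\{z'\}$ and from $E_2$ to $(V_1\sm E_1)\cup\{z'\}$, and color the rest red.

Every blue cycle has at most $2m-2$ vertices. Every red cycle lies in $E_1\cup E_2\cup\{z\}$ or avoids $E_1\cup E_2$, so it has fewer than $a$ vertices. When $a=b$, free colorings for $r_2\le2$ and $r_0=a+b-2$ are given in \cite[Section~2]{BKLL}. So we need:
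\begin{equation}\label{c4}
\text{\em if $a,b$ are even and $r_2\le2$, then } r_0\ge a+b-2,\text{\em\ with strict inequality when } a=b.
\end{equation}

\subsection{Example for a short blue cycle when $r_2\le3$}\label{ex4}

Let $b$ be even, let $n\ge3$, let \eqref{c1} hold, and let $r_2\le3$ and $r_0=a+m-1$. Call the vertices outside $V_1\cup V_2$, if present, $z_1,z_2,z_3$. Choose $E_1\subseteq V_1$ of size $m-1$ and $e\in V_2$, and put $E=E_1\cup\{e\}$. Color red the edges avoiding $E$, the edges from $z_1$ to $E_1$, and $z_2e$. Color the rest blue.

The vertices of $E$ have red degree at most $1$, so there is no red $C_{\ge a}$. Since $E$ covers the blue edges, a blue $C_{\ge b}$ would alternate between $E$ and $V\sm E$ and use all of $E$. Both neighbors of $e$ on it would have blue neighbors in $E_1$, but $z_3$ is the only candidate. So the last necessary condition is:
\begin{equation}\label{c5}
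\text{\em if $b$ is even and $r_2\le3$, then } r_0\ge a+m.
\end{equation}

In this example $n_2\le n_1=r_0-r_1\le n$, and so $n+m-1\le r_1\le n+3$. Hence \eqref{c5} follows from \eqref{c1} when $b\ge10$. On the other hand, the example gives
\[
K_{3,2,2,1}\not\mapsto(C_6,C_6)\qquad\text{and}\qquad K_{4,4,3}\not\mapsto(C_8,C_8).
\]
Thus Theorem~\ref{tBKLL} does not hold for $n=3$ or $n=4$.

\subsection{Results}

Our main theorem says that these examples account for all hosts with a free coloring.

\begin{theorem}\label{tMain}
There is a constant $a_0$ such that for all $a\ge b\ge3$ with $a\ge a_0$, a complete multipartite graph $G$ satisfies $G\mapsto(C_a,C_b)$ if and only if \eqref{c1}--\eqref{c5} hold.
\end{theorem}

The table lists the lower bounds on $r_0,\ldots,r_4$ by parity.
\[
\begin{array}{cc|ccccc|c}
a&b&r_0&r_1&r_2&r_3&r_4&\text{also}\\ \hline
2n&2m&2n+m-1&n+m-1&&&&\eqref{c4},\eqref{c5}\\
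2n-1&2m&\max\{2n+m-2,4m-1\}&\max\{n+m-1,3m-1\}&2m-1&&&\eqref{c5}\\
2n&\text{odd}&4n-1&3n-1&2n-1&&&\\
2n-1&\text{odd}&4n-3&3n-2&2n-1&n&1&
\end{array}
\]

Some restriction on $a$ is needed. The decompositions of $K_5$ and $K_{4,4}$ into two Hamiltonian cycles show that the statement fails for $(a,b)=(3,3)$, $(4,4)$ and $(6,4)$. We do not compute $a_0$, and the finitely many pairs with $a<a_0$ are not settled here.

The next two theorems follow quickly from Theorem~\ref{tMain}. The corresponding diagonal problems were solved in~\cite{BKLL}.

\begin{theorem}\label{tLong}
Let $a>b\ge4$ be even and $a\ge a_0$. Then $G\mapsto(C_{\ge a},C_{\ge b})$ if and only if \eqref{c1}, \eqref{c4} and \eqref{c5} hold.
\end{theorem}

\begin{theorem}\label{tPath}
Let $k\ge\ell\ge10$, $k\ge a_0$ and $s\ge3$. Then $G\mapsto(P_k,P_\ell)$ if and only if $r_0\ge k+\lfloor\ell/2\rfloor-1$ and $r_1\ge\lfloor k/2\rfloor+\lfloor\ell/2\rfloor-1$.
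\end{theorem}

\section{Tools}\label{sTools}

\subsection{Classical theorems}

\begin{theorem}[P\'osa~\cite{Po}]\label{tPosa}
A graph on $q\ge3$ vertices is Hamiltonian if, for each integer $1\le k<q/2$, fewer than $k$ of its vertices have degree at most $k$.
\end{theorem}

\begin{theorem}[see Berge~{\cite[Chapter~10]{Ber}}]\label{tBerge}
In a bipartite graph with $q$ vertices on each side and minimum degree at least $q/2+1$, any two vertices on opposite sides are the ends of a Hamiltonian path.
\end{theorem}

\begin{theorem}[Bondy and Simonovits~\cite{BS}]\label{tBS}
For $k\ge2$, a $q$-vertex graph without $C_{2k}$ has at most $100kq^{1+1/k}$ edges.
\end{theorem}

We also use the following facts, where $\delta>0$ is fixed and $q\to\infty$. A $q$-vertex graph with $\delta q^2$ edges contains a path of length at least $\delta q$ (Erd\H os and Gallai~\cite{EG}) and a $K_{p,p}$ with $p\to\infty$ (K\H ov\'ari, S\'os and Tur\'an~\cite{KST}). By the same counting as in~\cite{KST}, among unboundedly many subsets of size at least $\delta q$ in a $q$-set, some unboundedly many have an unbounded intersection.

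\subsection{Asymptotic conventions}\label{conv}

We shall work with an infinite sequence of free colorings of complete $s$-partite graphs, in which $s$ is fixed, $a\to\infty$ and $|V|\le10a$. The length $b$ and all vertex sets depend on the member of the sequence. We pass to subsequences without comment, so that every bounded quantity that we consider converges. The letter $\gamma$ denotes a sufficiently small positive constant. Put
\[
\mu=\lim m/n\in[0,1]\qquad\text{and}\qquad\|X\|=\lim|X|/n\quad\text{for }X\subseteq V.
\]
A set $X$ is {\em large} if $\|X\|>0$, and {\em small} otherwise. The {\em large parts} of $X$ are the $V_i$ for which $X\cap V_i$ is large.

A pair of sets $(X,Y)$ is {\em almost blue} if $o(n^2)$ red edges have one end in $X$ and the other in $Y$. A set $X$ is almost blue if $(X,X)$ is. A vertex is {\em almost blue to $X$} if it has $o(n)$ red neighbors in $X$; when this is said of several vertices, the bound is uniform. All definitions are also used with the colors exchanged.

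\subsection{Cluster graphs}

The vertices of a {\em blue cluster graph} $\Gamma$ are finitely many disjoint large sets, called {\em clusters}, each inside one part. Adjacent clusters must lie in different parts and form an almost blue pair. All but $o(n)$ vertices of a cluster are almost blue to every adjacent cluster. We call them {\em typical}, and discard the others from the clusters.

Let $\nu(\Gamma)$ be the maximum of $\sum_e w(e)$ over nonnegative edge weights such that $\sum_{e\ni Q}w(e)\le\|Q\|$ for every cluster $Q$. A component of $\Gamma$ is {\em nontrivial} if it has an edge. The next lemma is an elementary case of \L uczak's method of connected matchings~\cite{Lu}.

\begin{lemma}\label{lEmbed}
Let $\Gamma$ be a connected blue cluster graph, let $u,v$ be typical vertices, and let $\ell\ge2$ satisfy $\lim\ell/n<2\nu(\Gamma)$. Suppose that $\Gamma$ has a walk of length $\ell$ from the cluster of $u$ to the cluster of $v$. If $u\ne v$, then the clusters contain a blue $(u,v)$-path of length $\ell$. If $u=v$ and $\ell\ge3$, then they contain a blue $C_\ell$.
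\end{lemma}

\begin{proof}
We find such a walk that visits each cluster $Q$ at most $|Q|-\Omega(n)$ times. If $\ell$ is bounded, the given walk will do. Otherwise take a walk of bounded length, with the right ends and parity, that uses every edge. Lengthen it to $\ell$ by going back and forth at most $(1-\gamma)w(e)n$ times along each edge $e$, where $w$ is optimal.

Now choose distinct typical vertices along the walk greedily. Each must be a blue neighbor of at most two vertices chosen earlier, which excludes only $o(n)$ candidates.
\end{proof}

Let $U,D,W$ be disjoint sets with union $Z$, and suppose that $(U,Z)$ and $(D,W)$ are almost blue. The clusters of $\Gamma(U,D,W)$ are the large sets among $U\cap V_i$, $D\cap V_i$ and $W\cap V_i$. Two of them are adjacent unless both lie in one of the sets $D,W,Z\cap V_1,\ldots,Z\cap V_s$. We call these $s+2$ sets {\em lines}.

\begin{lemma}\label{lLines}
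The graph $\Gamma=\Gamma(U,D,W)$ satisfies
\[
\nu(\Gamma)\ge\min\bigl\{\tfrac12\|Z\|,\ \|Z\sm D\|,\ \|Z\sm W\|,\ \min_i\|Z\sm V_i\|\bigr\}.
\]
It has at most one nontrivial component, unless its clusters are exactly $D\cap V_i$, $D\cap V_j$, $W\cap V_i$ and $W\cap V_j$ for some $i\ne j$.
\end{lemma}

\begin{proof}
By linear programming duality, $\nu(\Gamma)$ is the minimum weight of a fractional vertex cover, and the minimum is attained with values in $\{0,\frac12,1\}$. Let $I$ be the union of the clusters of value $0$, and $J$ the union of those of value less than $1$. Then $\nu(\Gamma)=\|Z\|-\frac12(\|I\|+\|J\|)$, and no edge of $\Gamma$ joins $I$ to $J$.

If $I$ is empty, then $\nu(\Gamma)\ge\|Z\|/2$. If $I$ contains two clusters, then they lie on one line, and so does every cluster adjacent to neither of them. Hence $J$ lies in that line. If $I$ is a single cluster, then $J$ is covered by the one or two lines through $I$, and two such lines meet in $I$. In both cases $\|I\|+\|J\|$ is at most twice the size of a largest line, which gives the bound.

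Two edges in different components must use the four clusters listed in the statement. Any fifth cluster would be adjacent to an end of each of these edges.
\end{proof}

\begin{lemma}\label{lExtend}
Let $b$ be even, let $\mu>0$, and let $\Gamma$ be a blue cluster graph.
\begin{enumerate}
\item[(a)] Let $Q$ be a cluster in the only nontrivial component of $\Gamma$, and let $Q'\subseteq V\sm Q$. Suppose that for all small $\gamma$ we still have $\nu(\Gamma)\ge\mu$ after deleting any $\gamma n$ vertices from each of $Q$ and $Q'$. Then $(Q,Q')$ is almost red.
\item[(b)] If $Q_1Q_1'$ and $Q_2Q_2'$ are disjoint edges of $\Gamma$, and $\|Q\|\ge\mu$ for each of these four clusters $Q$, then $(Q_1,Q_2)$ is almost red.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise some blue path of length $2\lfloor\gamma n\rfloor$ alternates between $Q$ and $Q'$ and has typical ends in $Q$. Delete its inner vertices from the clusters. Lemma~\ref{lEmbed} then completes it to a blue $C_b$.

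(b) Otherwise two disjoint blue edges join typical vertices of $Q_1$ and $Q_2$. We complete them to a blue $C_b$ by two paths of even length $m+O(1)$, one in $Q_1\cup Q_1'$ and one in $Q_2\cup Q_2'$.
\end{proof}

\subsection{Cores}

A set $X$ is {\em red-rich} if at least $n$ vertices have $\Omega(n)$ red neighbors in $X$ each. Looking at the $n$th largest red degree into $X$, we see that otherwise all but at most $n-1$ vertices are almost blue to $X$. Richness is not affected by changing $X$ in a small set.

\begin{defn}
A {\em red biclique} is an almost red pair $(X,Y)$ with $\|X\|=\|Y\|=1$ such that $X\subseteq V_i$ and $Y\cap V_i=\emptyset$ for some $i$. It is {\em plain} if $Y$ is red-rich or lies in one part. A {\em red core} is a set $K$ of one of two types:
\begin{enumerate}
\item[1.] $K$ is almost red, $\|K\|=2$, and $\|K\cap V_i\|<1$ for all $i$;
\item[2.] $K=X\cup Y$, where $(X,Y)$ is a red biclique and both $X$ and $Y$ are red-rich.
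\end{enumerate}
\end{defn}

We always discard from bicliques and cores their small intersections with parts. When $\mu=1$, everything in this subsection applies to blue as well, with $b,m$ in place of $a,n$.

Almost every vertex on one side of a red biclique has $n-o(n)$ red neighbors on the other side. Therefore
\begin{equation}\label{poor}
\text{\em if one side of a red biclique is not red-rich, then it forms an almost blue pair}
\end{equation}
{\em with the complement of the other side.}

\begin{lemma}\label{lClique}
Let $Z$ be almost red, with $\|Z\|\ge2$ and $\|Z\sm V_i\|\ge1$ for all $i$. Then $Z$ contains a red core of type~$1$ or a plain red biclique, whose vertex set has the same large parts as $Z$.
\end{lemma}

\begin{proof}
The numbers $\min\{\|Z\cap V_i\|,1\}$ have sum at least $2$. Scale them to have sum $2$, and choose $K\subseteq Z$ with these values of $\|K\cap V_i\|$. If none of them is $1$, then $K$ is a core. Otherwise take $X=K\cap V_i$ with $\|X\|=1$, and $Y=K\sm X$. If $Y$ has two or more large parts, then almost all vertices of $K$ have $\Omega(n)$ red neighbors in $Y$, so $Y$ is red-rich.
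\end{proof}

Let $K$ be a red core. After deleting a small set, we can choose $\eta\to0$ with $\eta n\to\infty$ so that the following holds. First, $|K|$ is within $\eta n$ of $a$. For type~1, every vertex of $K$ has at most $\eta n$ blue neighbors in $K$. For type~2, both $|X|$ and $|Y|$ are within $\eta n$ of $n$, and every vertex of $K$ has at most $\eta n$ blue neighbors on the other side.

For a set $Z$, let $S_Z$ consist of all vertices with at least $\sqrt\eta\,n$ red neighbors in $Z$. The {\em closure} of $K$ is $S=S_K$ for type~1, and $S=S_X\cup S_Y$ for type~2. It contains $K$, and all vertices outside $S$ are almost blue to $K$. An {\em ear} is a red path with distinct ends in $S$ and all inner vertices outside $S$.

\begin{lemma}\label{lCore}
Let $S$ be the closure of a red core $K$.
\begin{enumerate}
\item[(a)] Either $|S|<a$, or else $K$ has type~$2$, $a$ is odd and $S_X$ spans no red edge.
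\item[(b)] Let $K$ have type~$2$ and let $d=a-|S|\ge1$. Then no ear has $d$ or $d+1$ inner vertices. If $d=2$, then at most one vertex outside $S$ has three or more red neighbors in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K$ has type~1 and $|S|\ge a$. Take an $a$-set $S'\subseteq S$ that differs from $K$ in at most $\eta n$ vertices. In the red graph on $S'$, all degrees exceed $\eta n$, and all but at most $\eta n$ of them exceed $a/2$. Theorem~\ref{tPosa} gives a red $C_a$, a contradiction.

Now let $K$ have type~2. Consider a family $\mathcal F$ of $h$ disjoint red paths with ends in $S$ that covers exactly $a$ vertices, and in which all but $O(\eta n)$ vertices of $K$ form one-vertex paths. A one-vertex path is counted as having two ends. We show that
\begin{equation}\label{ends}
\text{\em more than $h$ of the $2h$ ends lie outside $S_X$, or more than $h$ lie outside $S_Y$.}
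\end{equation}

Suppose not. We label each end by $X$ or $Y$, where label $X$ is allowed in $S_X$ and label $Y$ is allowed in $S_Y$. Initially the ends in $X$ get label $Y$, the ends in $Y$ get label $X$, and the others get any allowed label. While some label is used more than $h$ times, one end carrying it can be relabeled. So after $O(\eta n)$ changes, each label is used exactly $h$ times. Call a vertex of $K$ {\em ordinary} if it is a one-vertex member of $\mathcal F$ and has kept both initial labels. There are $O(\eta n)$ other members of $\mathcal F$.

Join each end of these other members by a red edge to its own ordinary vertex, on the side named by its label. Any two ordinary vertices can be linked by a red path of length $2$ or $3$ that alternates between $X$ and $Y$ through unused ordinary vertices. So we can string all these members into one red path $L$ with $O(\eta n)$ vertices and with ordinary ends $x\in X$ and $y\in Y$. Each new edge uses one end of each label. Hence equally many ordinary vertices of $X$ and of $Y$ lie outside $L$. By Theorem~\ref{tBerge}, they are the inner vertices of a red $(x,y)$-path. This gives a red $C_a$ and proves \eqref{ends}.

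(a) Let $|S|\ge a$. By richness, there are $n$-sets $S_1\subseteq S_X$ and $S_2\subseteq S_Y$ that contain all but $O(\eta n)$ vertices of $Y$ and $X$, respectively. If $S_X$ spans a red edge $uv$, we choose $S_1\ni u,v$.

If $|S_1\cup S_2|\le a$, extend this union to an $a$-subset of $S$. Its one-vertex paths violate \eqref{ends}. So $a=2n-1$ and $S_1\cap S_2=\emptyset$. If $uv$ exists, then omit one vertex of $S_2$, and let $\mathcal F$ consist of $uv$ and the other vertices of $S_1\cup S_2$. Here $h=2n-2$, and each of $S_1$ and $S_2$ contains $h$ ends, again violating \eqref{ends}.

(b) Note that $d\le\eta n$. Each of $S\sm S_X$ and $S\sm S_Y$ has at most $a-d-n$ vertices, and so contains at most $a-2d$ ends. An ear with $d$ inner vertices, together with the other vertices of $S$, forms a family with $h=a-d-1\ge a-2d$. This contradicts \eqref{ends}.

An ear with $d+1$ inner vertices gives in the same way $h_0=a-d-1$ paths covering $a+1$ vertices. Each of $S\sm S_X$ and $S\sm S_Y$ contains at most $h_0$ ends. They cannot both contain $h_0$ ends, because $|S|<2n$ implies $S_X\cap S_Y\ne\emptyset$. Omit a one-vertex path, taking it from the set with $h_0$ ends if there is such a set. The remaining family violates \eqref{ends}.

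Finally, let $d=2$, and suppose that two vertices outside $S$ have three red neighbors in $S$ each. They are the inner vertices of two ears of length $2$ that share at most one end. We obtain a family with $h=|S|-2=a-2d$, which violates \eqref{ends}.
\end{proof}

\subsection{Using the tools}

We first reduce to colorings that contain a red $C_{a-2}$. Induction on the lengths is classical in this subject; see \cite{FS,Ro,YP}. Since the red cycle cannot be lengthened by two, we obtain a partition of $V$ that describes most of the blue graph. For odd $b$, this leads to two almost red sets, as in Example~\ref{ex2}. For even $b$, it leads to a core. At least $m$ vertices then lie outside the closure of the core, and we find a blue $C_b$ through them.

\section{Setup of the proof of Theorem~\ref{tMain}}\label{sSetup}

Necessity was shown in Section~\ref{sEx}. A {\em counterexample} is a freely colored graph $G$, together with lengths $a\ge b\ge3$, that satisfies \eqref{c1}--\eqref{c5}. Suppose that there is a sequence of counterexamples with $a\to\infty$. We modify it in three steps.

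\medskip
{\bf Step 1: deleting vertices.} The conditions depend only on $\min\{r_j,2a\}$ for $0\le j\le4$. Suppose that $|V|>10a$. If $n_1>2a$, then deleting any vertex of $V_1$ preserves these numbers. If $n_1\le2a$, then $r_4>2a$, and deleting any vertex preserves them. So we can achieve $|V|\le10a$, while keeping any prescribed set of at most $a$ vertices.

\medskip
{\bf Step 2: merging parts.} If $s>100$, then the two smallest parts have at most $a/5$ vertices in total. Merge them by deleting the edges between them. For $j\ge1$, the new value of $r_j$ is at least $\min\{r_j,r_{j-1}-a/5\}$. Consecutive lower bounds in each row of the table differ by at least $a/5$, so \eqref{c1}--\eqref{c3} still hold. Conditions \eqref{c4} and \eqref{c5} are vacuous, since $r_2\ge98$. So we can achieve $s\le100$. Now $n_2\to\infty$, and if both lengths are odd, then also $n_4\to\infty$ and $s\ge5$.

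\medskip
{\bf Step 3: shortening the cycles.} As long as $a\ge7$ and there is no red $C_{a-2}$, replace $a$ by $a-2$, exchanging the colors if the order of the lengths changes. Conditions \eqref{c1}--\eqref{c5} are preserved. This is clear if the order does not change. Otherwise the step is $(a,a)\to(a,a-2)$ or $(a,a-1)\to(a-1,a-2)$, and it is read off from the table.

We claim that the final value of $a$ still tends to infinity. If not, we may assume that the final pair $(a,b)$ is constant; note that $a\ge5$. By the bipartite Ramsey theorem, there are unbounded sets $Q_1\subseteq V_1$ and $Q_2\subseteq V_2$ with all edges between them of one color. This is already a contradiction unless the length belonging to that color is odd.

Suppose that the other length is even, say $2k$. By \eqref{c2}, we can take $2k-1$ vertices outside $V_1\cup V_2$. Shrink $Q_1$ and $Q_2$ so that each of these vertices sends only one color to each $Q_i$. None sends the color of the odd cycle to both sets. So $k$ of them send the other color to the same set, and we get a forbidden $C_{2k}$.

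If both lengths are odd, we similarly find unbounded sets $Q_i\subseteq V_i$ for $i\le4$ and a one-vertex set $Q_5\subseteq V_5$, with one color between any two of them. The induced coloring of $K_5$ has a monochromatic triangle or a red pentagon. Either gives a forbidden cycle. This proves the claim.

\medskip
Repeat Step~1, keeping the red $C_{a-2}$. We now have a sequence of counterexamples as in Subsection~\ref{conv}, each with a red cycle $C$ of length $a-2$. From here on, the parts are numbered as convenient, regardless of their sizes.

\section{The partition given by a red $C_{a-2}$}\label{sHop}

The next lemma takes the place of the Regularity Lemma and the stability theorem used in~\cite{BKLL}. The iteration in its proof is modeled on Woodall's Hopping Lemma~\cite{Wo}, and the partition resembles the Gallai--Edmonds decomposition.

\begin{lemma}\label{lHop}
There are a partition $V=T\cup U\cup D\cup W$ and a number $t\in[0,1]$ such that
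\begin{enumerate}
\item[(i)] $\|T\|=t$, $\|U\|\ge t$, $\|D\|=2-2t$ and $D\subseteq V(C)$;
\item[(ii)] the pairs $(U,V\sm T)$ and $(W,V\sm W)$ are almost blue.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. It suffices to obtain (i), and (ii) with $O(\epsilon a^2)$ red edges, since we can then let $\epsilon$ tend to $0$ slowly. In this proof all edges and neighbors are red.

Orient $C$, write $x^+$ for the successor of $x$, and let $Z=V\sm V(C)$. Put $T_0=\emptyset$. Let $T_{i+1}$ consist of the vertices of $C$ that have at least $\epsilon a$ neighbors in $Z$ or at least $\epsilon a$ neighbors in $T_i^+$. These sets increase, so $|T_{k+1}\sm T_k|\le\epsilon a$ for some $k\le1/\epsilon$. Let $T=T_k$. Then
\begin{equation}\label{hop}
\text{\em at most $12\epsilon a^2$ edges join $V(C)\sm T$ to $Z\cup T^+$.}
\end{equation}

{\bf Step 1:} {\em Only $o(a^2)$ edges join $T^+$ to $Z\cup T^+$.}

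Otherwise there is a complete bipartite graph with unbounded sides $A$ and $B$, where $A\subseteq T^+$ and $B$ lies in $T^+$ or in $Z$. Every unbounded subset of $T_i$ has an unbounded subset with unboundedly many common neighbors in $Z$ or in $T_{i-1}^+$. Apply this to the predecessors of $A$, then to the predecessors of the common neighbors obtained, and so on. Within $k$ rounds we reach $Z$. If $B\subseteq T^+$, do the same with $B$.

From each subset of $T$ found in this way choose three vertices $x$, so that all the edges $xx^+$ are disjoint. List these triples of edges in order from $Z$ to $A$, and then from $B$ back to $Z$. We obtain triples $M_1,\ldots,M_h$ of disjoint edges of $C$, and distinct $w,w'\in Z$. Each chosen edge has an {\em entry} end and an {\em exit} end, such that
\begin{itemize}
\item $w$ is adjacent to all entries of $M_1$;
\item all exits of $M_i$ are adjacent to all entries of $M_{i+1}$;
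\item $w'$ is adjacent to all exits of $M_h$.
\end{itemize}
(The entry is $x$ in the triples coming from $A$, and $x^+$ in those coming from $B$.)

For each $i$ we construct a path $L_i$ with vertex set $V(C)\cup\{w\}$ whose ends are exits of $M_i$ and which contains all edges of $M_{i+1},\ldots,M_h$. To get $L_1$, delete two edges of $M_1$ from $C$ and join their entries to $w$. The result is a path, because these edges point the same way along $C$.

Given $L_i$, two of the three edges of $M_{i+1}$ point the same way along it. So we can write $L_i=u\ldots xx'\ldots yy'\ldots v$, where $x,y$ are their entries and $x',y'$ their exits. Replace $xx'$ and $yy'$ by $uy$ and $vx$. This gives the path
\[
L_{i+1}=x'\ldots y\,u\ldots x\,v\ldots y'.
\]
Finally, $w'$ closes $L_h$ to a red $C_a$, a contradiction.

\medskip
{\bf Step 2:} {\em Let $Z_1$ be the set of vertices of $Z$ with at least $\epsilon a$ neighbors on $C$. Only $o(a^2)$ edges join $Z_1$ to $Z$.}

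Otherwise $Z$ contains a path $w_1\ldots w_h$ of bounded length with more than $1/\epsilon$ vertices in $Z_1$. Write $x^{+i}$ for the $i$th successor of $x$. The sets $\{x\in V(C): x^{+i}w_i\text{ is an edge}\}$ have total size greater than $a$, so two of them meet. Thus $x^{+i}w_i$ and $x^{+j}w_j$ are edges for some $x$ and $i<j$. Replacing the $j-i-1$ vertices between $x^{+i}$ and $x^{+j}$ by $w_i,\ldots,w_j$ gives a red $C_a$, a contradiction.

\medskip
Each vertex of $T$ has at least $\epsilon a$ neighbors in $Z\cup T^+$, so $T\cap T^+$ is small by Step~1. Put
\[
U=(T^+\sm T)\cup Z_1,\qquad D=V(C)\sm(T\cup T^+),\qquad W=Z\sm Z_1 .
\]
Then (i) holds. The bounds for (ii) follow from \eqref{hop}, the two steps, and the definition of $Z_1$.
\end{proof}

We keep this partition for the next two sections.

\section{Dealing with odd $b$}\label{sOdd}

\subsection{An almost blue bipartition}

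\begin{lemma}\label{lCut}
Suppose that deleting any $j\le2$ parts leaves a set $X$ with $\|X\|\ge4-j$. Then $b$ is odd, and $V$ has a partition into an almost blue pair $(A,B)$ with $\|A\|,\|B\|\ge2$ such that $\Gamma(\emptyset,A,B)$ is connected and has $\nu\ge2$.
\end{lemma}

\begin{proof}
Suppose first that $\|W\|<2$. Then $\|U\|>t$, so $\|U\cup D\|>1$. By Lemma~\ref{lLines}, $\Gamma(U,D,W)$ has one nontrivial component and $\nu>1$. We show that it has a triangle.

The set $V\sm T$ has at least three large parts. So there is a triangle if $U$ has two or more large parts. Otherwise let $V_1$ be the only large part of $U$. We have $\|(D\cup W)\sm V_1\|\ge3-t$, which exceeds both $\|D\|$ and $\|W\|$. Hence $D\sm V_1$ and $W\sm V_1$ are large. Together they have at least two large parts, so they contain adjacent clusters, which form a triangle with $U\cap V_1$. Now Lemma~\ref{lEmbed} gives a blue $C_b$, whatever the parity of $b$.

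So $\|W\|\ge2$. Take $B=W$ and $A=V\sm W$; then $\|A\|\ge2$ too. If a cluster of $\Gamma(\emptyset,A,B)$ is isolated, then almost all of the opposite side lies in the same part. Move this cluster to the opposite side. Its old side still has at least $(3-o(1))n$ vertices, and no cluster is isolated now. Since $V$ has at least three large parts, Lemma~\ref{lLines} shows that the graph is connected and has $\nu\ge2$. By Lemma~\ref{lEmbed}, $b$ is odd.
\end{proof}

By \eqref{c2}, the hypothesis of Lemma~\ref{lCut} holds when $a$ is odd, $b$ is even and $\mu=1$. Hence
\begin{equation}\label{mu1}
\text{\em if $b$ is even and $\mu=1$, then $a$ is even.}
\end{equation}

For the rest of this section, $b$ is odd. By \eqref{c2} and \eqref{c3}, Lemma~\ref{lCut} applies. Write $A_i=A\cap V_i$ and $B_i=B\cap V_i$. If two clusters have a common neighbor in $\Gamma(\emptyset,A,B)$, then any two of their typical vertices are joined by a blue path of length $b-1$. Therefore
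\begin{equation}\label{common}
\text{\em all edges between typical vertices of clusters with a common neighbor are red.}
\end{equation}

\begin{claim}\label{clJ}
Let $J$ be either a part with $\|A\sm J\|\le1$ or, if $a$ is odd and $A$ has exactly two large parts, the union of these two. Then $B\cap J$ is small. The same holds with $A$ and $B$ exchanged.
\end{claim}

\begin{proof}
Suppose that $B\cap J$ is large. Since no cluster is isolated, $A$ has at least two large parts. If it has exactly two, let $J'$ be their union. Otherwise let $J'=J$. In both cases $J\subseteq J'$, and any two clusters of $B$ that do not both lie in $J'$ have a common neighbor. By \eqref{common}, $\Gamma'=\Gamma(B\sm J',B\cap J',\emptyset)$ is a red cluster graph.

Conditions \eqref{c2} and \eqref{c3} give $\|B\sm J'\|\ge2$, and $\|B\sm(J\cup V_i)\|\ge1$ for all $i$. As $B\cap J$ is large, it follows that $\|B\|>2$ and $\|B\sm V_i\|>1$ for all $i$. By Lemma~\ref{lLines}, $\nu(\Gamma')>1$, and clearly $\Gamma'$ is connected. If $a$ is odd, then also $\|B\sm(J'\cup V_i)\|\ge1$ for all $i$. So $B\sm J'$ has at least two large parts, and $\Gamma'$ has a triangle. In either case Lemma~\ref{lEmbed} gives a red $C_a$.
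\end{proof}

We deduce that {\em any two clusters on the same side have a common neighbor}. Suppose that $A_1$ and $A_2$ have none. Then the clusters of $B$ are exactly $B_1$ and $B_2$. They have a common neighbor in a third part, so $(B_1,B_2)$ is almost red. If $a$ is odd, Claim~\ref{clJ} says that $A_1$ is small. If $a$ is even, then Lemma~\ref{lEmbed} lets us assume $\|B_2\|\le1$, and again Claim~\ref{clJ} says that $A_1$ is small. This is a contradiction. So by \eqref{common}, both $A$ and $B$ are almost red.

\subsection{Distributing the remaining vertices}

Choose $\epsilon\to0$ so that each typical vertex has at most $\epsilon n$ red neighbors in each adjacent cluster. A vertex {\em sees} a cluster if it has more than $\epsilon n$ typical blue neighbors there.

No vertex $v$ sees both $A_i$ and $B_j$ with $i\ne j$. Otherwise two typical blue neighbors of $v$, one in each of these clusters, are joined by a blue edge. For $b\ge5$ they are also joined by a blue path of length $b-2$ avoiding $v$, by Lemma~\ref{lEmbed}. In either case we get a blue $C_b$. Hence a vertex that sees clusters on both sides sees exactly $A_i$ and $B_i$ for one $i$. We call it {\em $i$-special}.

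We partition $V$ into $A^*$ and $B^*$ as follows. A vertex that sees no cluster of $A$ goes to $A^*$. Any other vertex that sees no cluster of $B$ goes to $B^*$. For an $i$-special vertex $v\in V_j$, choose a cluster outside $V_i\cup V_j$. Put $v$ into $A^*$ if this cluster lies in $A$, and into $B^*$ otherwise. The sets $A^*$ and $B^*$ differ from $A$ and $B$ in small sets.

\begin{claim}\label{clDelete}
For some $j$ for which $c_j(a)$ is defined, at most $c_j(a)$ vertices of $A^*$ lie outside some $j$ parts. The same holds for $B^*$.
\end{claim}

\begin{proof}
If $\|A\sm V_i\|<1$ for some $i$, take $j=1$. Otherwise Lemma~\ref{lClique} gives in $A$ a red core of type~1 or a plain red biclique. Its vertex set $K$ has the same large parts as $A$, and there are at least two of them. So every vertex of $A^*$ has $\Omega(n)$ red neighbors in $K$.

Suppose that $K$ is not a core. Then one side $X$ of the biclique lies in a part $V_i$ and is not red-rich. Hence $\|A\sm V_i\|\le1$. By Claim~\ref{clJ}, $B_i$ is small, so there are no $i$-special vertices. Thus all of $A^*\sm V_i$ is almost red to $X$, and so $|A^*\sm V_i|\le n-1$. We take $j=1$.

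Suppose that $K$ is a core. Its closure $S$ contains $A^*$. If $|S|<a$, take $j=0$. Otherwise, by Lemma~\ref{lCore}(a), $K=X\cup Y$ has type~2, $a$ is odd, and $S_X\supseteq Y$ spans no red edge. Since $Y$ is almost red, it lies in one part. So $A$ has exactly two large parts, say $V_1$ and $V_2$. By Claim~\ref{clJ}, no vertex is special. A vertex of $A^*\sm(V_1\cup V_2)$ would therefore lie in $S_X$ and have a red neighbor in $Y$. So there is no such vertex, and we take $j=2$.
\end{proof}

Claim~\ref{clDelete} gives $r_{j+j'}\le c_j(a)+c_{j'}(a)$ for some $j$ and $j'$. This contradicts \eqref{c2} if $a$ is even, and \eqref{c3} if $a$ is odd.

\section{Dealing with even $b$: finding a core}\label{sEven}

From now on, $b=2m$. By \eqref{c1},
\[
\|V\|\ge2+\mu\qquad\text{and}\qquad\|V\sm V_i\|\ge1+\mu\quad\text{for all }i.
\]
Let $X\subseteq V_i$ with $\|X\|=1$. Since $r_1\ge n+m-1$,
\begin{equation}\label{rich}
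\text{\em if $X$ is not red-rich, then at least $m$ vertices outside $V_i$ are almost blue to $X$.}
\end{equation}
When $\mu<1$, any $m$ such vertices can be joined greedily through $X$ into a blue $C_b$. So
\begin{equation}\label{few}
\text{\em if $\mu<1$, then at most $m-1$ vertices outside $V_i$ are almost blue to $X$.}
\end{equation}
When $\mu=1$, both lengths are even by \eqref{mu1}. In that case \eqref{c1} and \eqref{rich} also hold with the colors exchanged.

\subsection{Finding a core or a biclique}

\begin{lemma}\label{lPlain}
There is a core of type~$1$ or a plain biclique. If $\mu<1$, it can be chosen red.
\end{lemma}

\begin{proof}
If $\mu=0$, then by Theorem~\ref{tBS} there are at most $100m|V|^{1+1/m}=o(n^2)$ blue edges, and Lemma~\ref{lClique} applies to $V$. So let $\mu>0$, and put $Z=V\sm T$.

\medskip
{\bf Case 1:} $0<t<1$. The four quantities in Lemma~\ref{lLines} for $\Gamma(U,D,W)$ are at least
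\[
(2+\mu-t)/2,\qquad \mu+t,\qquad 2-t,\qquad 1+\mu-t,
\]
and each of these exceeds $\mu$. Since $U$ is large, there is only one nontrivial component. Lemma~\ref{lEmbed} gives a blue $C_b$, so this case does not occur.

\medskip
{\bf Case 2:} $t=0$. Here $\|D\|=2$, and $\|D\cap V_i\|\le1$ for all $i$ because $D\subseteq V(C)$. By Lemma~\ref{lClique}, it suffices to show that $D$ is almost red. Consider $\Gamma=\Gamma(\emptyset,D,V\sm D)$.

If $\Gamma$ has two nontrivial components, then $V$ has exactly two large parts. For each of them $\|D\cap V_i\|=1$ and $\|V_i\sm D\|\ge\mu$. So Lemma~\ref{lExtend}(b) applies.

Otherwise take any two clusters of $D$. At least one of them is not isolated. After deleting $\gamma n$ vertices from each, Lemma~\ref{lLines} still gives
\[
\nu(\Gamma)\ge\min\{1+\mu/2-\gamma,\ \mu,\ 2-2\gamma,\ 1+\mu-2\gamma\}=\mu.
\]
By Lemma~\ref{lExtend}(a), the two clusters form an almost red pair.

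\medskip
{\bf Case 3:} $t=1$ and $\mu<1$. We use only the following properties:
\begin{equation}\label{TU}
\|T\|=1,\quad U\subseteq Z=V\sm T,\quad\|U\|\ge1,\quad (U,Z)\text{ is almost blue.}
\end{equation}
The graph $\Gamma=\Gamma(U,\emptyset,Z\sm U)$ has one nontrivial component, so $\nu(\Gamma)\le\mu$ by Lemma~\ref{lEmbed}. By Lemma~\ref{lLines}, some part, say $V_1$, has $\|Z\sm V_1\|=\mu$. Then $T\cap V_1$ is small and $\|Z\cap V_1\|\ge1$. All other quantities in Lemma~\ref{lLines} exceed $\mu$.

Let $X=U\cap V_1$ if $U\sm V_1$ is small, and $X=Z\cap V_1$ otherwise. Then $\|X\|\ge1$, and no cluster in $X$ is isolated. Deleting $\gamma n$ vertices from $X$ leaves $\nu(\Gamma)\ge\mu$. By Lemma~\ref{lExtend}(a), $(X,T)$ is almost red. After shrinking $X$, we have a red biclique $(X,Y)$ with $Y=T\sm V_1$.

If $Y$ is red-rich, we are done. Otherwise, by \eqref{poor}, the properties \eqref{TU} hold with $X$ in place of $T$ and $Y$ in place of $U$. Repeating the argument gives a red biclique $(X',X)$. It is plain, since $X$ lies in one part.

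\medskip
{\bf Case 4:} $t=\mu=1$. Now $D$ is small, $\|U\|\ge1$, $\|Z\|\ge2$, and $\|Z\sm V_i\|\ge1$ for all $i$. If $W$ has at most one large part, then $Z$ is almost blue, and Lemma~\ref{lClique} applies in blue. So assume that $W$ has at least two large parts.

Suppose that $\|U\cap V_i\|\ge1$ for some $i$. Choose a blue biclique $(X,Y)$ with $X\subseteq U\cap V_i$ and $Y\subseteq Z\sm V_i$. We claim that it is plain. If $Y$ has two or more large parts, then almost all vertices of $X\cup(Y\cap U)$ have $\Omega(n)$ blue neighbors in $Y$. If $Y\cap U$ is small, then so do almost all vertices of $T$. In both cases $Y$ is blue-rich.

Finally, suppose that $\|U\cap V_i\|<1$ for all $i$. Then $\Gamma=\Gamma(U,\emptyset,W)$ is connected. Call $i$ {\em tight} if $\|Z\sm V_i\|=1$. For tight $i$ we have $\|Z\cap V_i\|\ge1$, so at most two indices are tight. Moreover, for tight $i$ both $W\cap V_i$ and $T\sm V_i$ are large. Let $I$ be the set of tight indices. If there are none, let $I$ instead consist of one index for which these two sets are large.

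For each $i\in I$, join $W\cap V_i$ to a cluster of $T$ in another part, by an edge of weight $\gamma$. These pairs are almost blue by Lemma~\ref{lHop}(ii). Since $|I|\le2$, removing $\gamma n$ vertices from each of these $W\cap V_i$ leaves every quantity in Lemma~\ref{lLines} at least $1-|I|\gamma/2$. So the enlarged graph has $\nu\ge1+|I|\gamma/2$. Lemma~\ref{lEmbed} gives a blue $C_b$, a contradiction.
\end{proof}

\subsection{Excluding split patterns}

A {\em split pattern} consists of disjoint sets $X,X'$ in one part and $Y,Y'$ in another, such that $(X,Y)$ and $(X',Y')$ are red bicliques, while $(X,Y')$ and $(X',Y)$ are blue bicliques. The treatment of three outside vertices in the next proof follows \cite[Subsection~6.2]{BKLL}.

\begin{lemma}\label{lSplit}
If $\mu=1$, then there is no split pattern.
\end{lemma}

\begin{proof}
Suppose that there is one, with $X,X'\subseteq V_1$ and $Y,Y'\subseteq V_2$. Let $R=V\sm(V_1\cup V_2)$. A vertex outside the part of one of the four sets is called {\em red to} that set if most edges between them are red, and {\em blue to} it otherwise.

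There are three ways to divide the four sets into two couples:
\[
\pi_0=XX'|YY',\qquad\pi_1=XY|X'Y',\qquad\pi_2=XY'|X'Y .
\]
A vertex has {\em red type $\pi$} if it is red to both sets of some couple of $\pi$. Blue types are defined in the same way. The {\em linking} types are $\pi_0,\pi_2$ in red and $\pi_0,\pi_1$ in blue. A vertex of a linking type connects the two bicliques of its color.

In each color, no two vertices have the same linking type. Otherwise we join them by two paths of length $n+O(1)$, one through each biclique. By Lemma~\ref{lEmbed}, the lengths can be chosen freely up to parity, and the two parities agree. So we get the forbidden even cycle.

Also, no three distinct vertices have the types $\pi_0,\pi_1,\pi_2$, respectively, in one color. The two linking vertices would give paths of opposite parities. The third vertex has many neighbors on both sides of one biclique, so routing one path through it corrects the parity.

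\medskip
{\bf Case 1:} $|R|\ge3$. A vertex of $R$ with the same color to at least three of the four sets has all three types in that color; call it {\em full}. Any other vertex of $R$ has one type in both colors; call it {\em even}. Take three vertices of $R$. No two of them are full in the same color. No two are even of the same type, because every type is linking in some color.

If at most one of the three is full, then they realize all three types in one color. Otherwise one is full in red, one is full in blue, and the third shares a linking type with one of them. Both outcomes were excluded above.

\medskip
{\bf Case 2:} $|R|\le2$. By \eqref{c1} and \eqref{c4}, we can partition $V$ into $Z_1\supseteq V_1$ and $Z_2\supseteq V_2$ with $|Z_1|,|Z_2|\ge n+m-1$. Call one of the four sets {\em red-heavy} if at least $n$ vertices of the opposite $Z_i$ are red to it, and {\em blue-heavy} if at least $m$ are blue to it. Each set is heavy in some color. By Lemma~\ref{lCore}(a), the two sides of a biclique cannot both be heavy in the color of that biclique.

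By symmetry, assume that $Y$ is not red-heavy. Then, in turn, $X'$ is not blue-heavy, $Y'$ is not red-heavy, and $X$ is not blue-heavy. So at least $|Z_2|-2(m-1)$ vertices are red to both $X$ and $X'$, and at least $|Z_1|-2(n-1)$ vertices are blue to both $Y$ and $Y'$. Each color has at most one vertex of type $\pi_0$. Hence $|Z_2|\le2m-1$ and $|Z_1|\le2n-1$. This forces $n=m$ and $r_0\le a+b-2$, contradicting \eqref{c4}.
\end{proof}

\subsection{From a biclique to a core}

\begin{lemma}\label{lFound}
There is a core. If $\mu<1$, it can be chosen red.
\end{lemma}

\begin{proof}
If $\mu<1$, then every plain red biclique is a core by \eqref{rich} and \eqref{few}, so Lemma~\ref{lPlain} suffices. Let $\mu=1$, and suppose that there is no core in either color. We prove the following statement; its analogue with the colors exchanged holds by symmetry.

\begin{quote}\em
If $(X,Y)$ is a red biclique and $X$ is not red-rich, then $Y$ lies in one part. Moreover, this part contains a set $Y'$, disjoint from $Y$, such that $(Y',X)$ is a blue biclique and $Y'$ is not blue-rich.
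\end{quote}

Let $X\subseteq V_1$, and choose $Y'\subseteq V\sm(V_1\cup Y)$ with $\|Y'\|=1$. By \eqref{poor}, $(X,Y')$ is a blue biclique, and by \eqref{rich}, $X$ is blue-rich. So $Y'$ is not blue-rich, and by \eqref{poor} the pair $(Y',V\sm X)$ is almost red. If $Y'$ had two large parts, then $X\cup Y\cup Y'$ would carry a connected red cluster graph with $\nu>1$, and hence a red $C_a$. So we may assume that $Y'\subseteq V_2$. By \eqref{rich}, $Y'$ is red-rich.

Suppose that $Y\sm V_2$ is large. Extend it to a set $Y''\subseteq V\sm(V_2\cup X)$ with $\|Y''\|=1$. Then $(Y',Y'')$ is a red biclique. Almost all vertices of $X\cup Y'$ have $\Omega(n)$ red neighbors in $Y''$, so this biclique is a core, a contradiction. Thus $Y\subseteq V_2$, and the statement is proved.

By Lemma~\ref{lPlain} there is a plain biclique, say a red one. It is not a core, so we can name its sides $X$ and $Y$ so that the statement applies. Apply the statement again to the blue biclique $(Y',X)$. We get a set $X'\subseteq V_1\sm X$ such that $(X',Y')$ is a red biclique and $X'$ is not red-rich. By \eqref{poor}, $(X',Y)$ is almost blue. The four sets form a split pattern, contradicting Lemma~\ref{lSplit}.
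\end{proof}

\section{Completion of the proof of Theorem~\ref{tMain}}\label{sEnd}

Let $K$ be the core given by Lemma~\ref{lFound}. We may assume that it is red. Indeed, if $\mu=1$ we may exchange the colors, since in that case we use only \eqref{c1} and lemmas that hold in both colors. Let $S$ be the closure of $K$.

We claim that $|S|<a$. Otherwise, by Lemma~\ref{lCore}(a), $K=X\cup Y$ has type~2, $a$ is odd, and $G[S_X]$ is blue. By \eqref{mu1}, $\mu<1$. By \eqref{few} and \eqref{c2},
\[
|S_X|\ge r_1-(m-1)\ge2m\qquad\text{and}\qquad|S_X\sm V_i|\ge r_2-(m-1)\ge m\quad\text{for all }i.
\]
So $G[S_X]$ contains $C_b$, a contradiction.

Put $d=a-|S|\ge1$ and $E=V\sm S$. Then $S\sm K$ is small, every vertex of $E$ is almost blue to $K$, and by \eqref{c1},
\begin{equation}\label{sizeE}
|E|=r_0-a+d\ge m-1+d .
\end{equation}

Call an $m$-set $E^*\subseteq E$ {\em balanced} if $\|E^*\cap V_i\|<\|K\sm V_i\|$ for all $i$. Since $\|K\sm V_i\|\ge1$, this is automatic when $\mu<1$. A cyclic order of $E^*$ has $m$ consecutive pairs (for $m=2$, the same pair twice). A pair is {\em mixed} if its vertices lie in different parts.

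\begin{claim}\label{clHall}
In a cyclic order of a balanced set with boundedly many mixed pairs, the mixed pairs cannot be assigned distinct common blue neighbors in $S$.
\end{claim}

\begin{proof}
Suppose that they can. We assign distinct unused common blue neighbors in $K$ to the other pairs by Hall's theorem. A pair inside $V_i$ can use all but $o(n)$ vertices of $K\sm V_i$. So Hall's condition holds for families of pairs from one part, because $E^*$ is balanced. A family involving two parts has at most $m$ members and can use $2n-o(n)$ vertices. The resulting assignment gives a blue $C_b$.
\end{proof}

Note that a mixed pair in $V_i\cup V_j$ has $\Omega(n)$ common blue neighbors in $K$, unless $K\subseteq V_i\cup V_j$.

\medskip
{\bf Case 1:} $K$ has at least three large parts. Then $\|K\sm V_i\|=1$ for at most one $i$, and for this $i$ we have $\|E\sm V_i\|\ge\mu$. So a balanced set exists, also when $\mu=1$. Listing it part by part contradicts Claim~\ref{clHall}.

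\medskip
In the remaining cases $K=X\cup Y$ has type~2, with $X\subseteq V_1$ and $Y\subseteq V_2$. Put
\[
R=V\sm(V_1\cup V_2),\qquad E_1=E\cap V_1,\qquad E_2=E\cap V_2,\qquad E_3=E\cap R .
\]

{\bf Case 2:} $\mu=1$. Suppose that $E_3$ is large. Then an $m$-set containing a large subset of $E_3$ is balanced. Order it so that vertices of $E_3$ separate $E_1$ from $E_2$ on both sides. This contradicts Claim~\ref{clHall}.

So $E_3$ is small, and hence $\|E_1\|,\|E_2\|\ge1$. The pairs $(E_1,Y)$ and $(E_2,X)$ are almost blue, and by Lemma~\ref{lExtend}(b), $(E_1,E_2)$ is almost red. We obtain a split pattern, contradicting Lemma~\ref{lSplit}.

\medskip
{\bf Case 3:} $\mu<1$. By \eqref{few},
\begin{equation}\label{sides}
|E_1\cup E_3|\le m-1\qquad\text{and}\qquad|E_2\cup E_3|\le m-1 .
\end{equation}
So every $m$-subset of $E$ meets both $E_1$ and $E_2$, and $|E_1|,|E_2|\ge d$ by \eqref{sizeE}. Also $|E|\le2m-2$, which gives $r_0\le a+b-3$. Hence $|R|\ge3$, by \eqref{c4} if $a$ is even and by \eqref{c2} if $a$ is odd. By \eqref{c5},
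\begin{equation}\label{three}
\text{\em if $|R|=3$, then $|E|\ge m+d$.}
\end{equation}

We have $|E_3|\le1$, since two vertices of $E_3$ could separate $E_1$ from $E_2$ as in Case~2. Let $R'=R\sm E_3\subseteq S$. We record two facts.

\begin{enumerate}
\item[(A)] {\em Every $m$-set $E^*$ with $E_3\subseteq E^*\subseteq E$ contains vertices $e_1\in E_1$ and $e_2\in E_2$ whose red neighborhoods together cover at least $|R|-1$ vertices of $R'$.}

Indeed, list $E^*$ part by part. Exactly $2-|E_3|$ consecutive pairs join $E_1$ to $E_2$. If (A) failed, each of them would have at least $|R'|-(|R|-2)=2-|E_3|$ common blue neighbors in $R'$, contradicting Claim~\ref{clHall}.

\item[(B)] {\em If $|E|\ge m+1$, then some vertex $u\in E_1\cup E_2$ covers all blue edges between $E_1$ and $E_2$.}

Otherwise, by K\H onig's theorem, there are two disjoint such edges, and $m\ge3$ by \eqref{sides}. Choose $m+1$ vertices of $E$ that include their four ends. Join the two ends in $E_1$ by a blue path that alternates between $Y$ and all chosen vertices of $E_1\cup E_3$. Do the same in $E_2$, using $X$. The resulting blue cycle has length $2(m+1)-2=b$.
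\end{enumerate}

{\bf Case 3.1:} $d=1$. By Lemma~\ref{lCore}(b), each vertex of $E$ has at most one red neighbor in $S$. So (A) gives $|R|=3$, and \eqref{three} gives $|E|\ge m+1$. Take $u$ from (B), and apply (A) to a set avoiding $u$. Then $e_1e_2$ is red, and $e_1$ and $e_2$ have distinct red neighbors in $R'$. This is an ear with two inner vertices, contradicting Lemma~\ref{lCore}(b).

\medskip
{\bf Case 3.2:} $d\ge2$. By \eqref{sizeE}, we can take $u$ from (B). The set $E'=(E_1\cup E_2)\sm\{u\}$ spans a red complete bipartite graph with at least $d-1$ vertices on one side and at least $d$ on the other. In such a graph, any two vertices are the ends of a path on $d$ or $d+1$ vertices. By Lemma~\ref{lCore}(b), there are therefore no two disjoint red edges between $E'$ and $R'$. So a single vertex $v$ covers all these edges.

Apply (A) to any set $E^*$ avoiding $u$. Since $|R|-1\ge2$, the vertex $v$ lies in $E^*\cap E'$ and has at least $|R|-1$ red neighbors in $R'$. In particular, $E^*$ cannot avoid both $u$ and $v$, so $|E|=m+1$. By \eqref{sizeE} and \eqref{three}, $d=2$ and $|R|\ge4$.

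Now apply (A) to $E\sm\{v\}$. No vertex of $E'\sm\{v\}$ has a red neighbor in $R'$, so $u$ has at least $|R|-1$ of them. Thus both $u$ and $v$ have at least three red neighbors in $S$. This contradicts Lemma~\ref{lCore}(b), and Theorem~\ref{tMain} is proved.\qed

\section{Proofs of Theorems~\ref{tLong} and~\ref{tPath} on long cycles and paths}\label{sCor}

\begin{proof}[Proof of Theorem~\ref{tLong}]
Sufficiency follows from Theorem~\ref{tMain}. For necessity, recall that the colorings constructed in Examples~\ref{ex1}, \ref{ex3} and~\ref{ex4} have no red $C_{\ge a}$ and no blue $C_{\ge b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tPath}]
In this proof $n=\lfloor k/2\rfloor$ and $m=\lfloor\ell/2\rfloor\ge5$. The coloring in Example~\ref{ex1} has no blue $P_{2m}$. If one of the two inequalities fails, we can choose $Z$ so that $G-Z$ has fewer than $k$ vertices or has a vertex cover of size at most $n-1$. Then there is no red $P_k$ either. This proves necessity.

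For sufficiency, fix a coloring of $G$. Since $m\ge5$, condition \eqref{c5} follows from \eqref{c1} in each application below.

Suppose that $r_0\ge2n+m$. Add two one-vertex parts $\{x\}$ and $\{y\}$. Color all edges at $x$ red, and all other edges at $y$ blue. Each of $r_0,r_1,r_2$ grows by $2$, so the new graph has $r_2\ge3$ and satisfies the conditions for $(C_{2n+2},C_{2m+2})$. A red cycle avoids $y$, and a blue cycle avoids $x$. Hence $G$ has a red $P_{2n+1}$ or a blue $P_{2m+1}$.

Otherwise $k=2n$ and $r_0=2n+m-1$. Then $n_1\le n$, and so $r_2\ge m-1\ge4$. If $\ell=2m$, apply Theorem~\ref{tMain} to $(C_{2n},C_{2m})$. If $\ell=2m+1$, then $n\ge m+1$. In this case add only $y$, and apply Theorem~\ref{tMain} to $(C_{2n},C_{2m+2})$. In both cases $G$ has a red $P_k$ or a blue $P_\ell$.
\end{proof}

\end{document}
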